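\documentclass[aps,a4paper,10pt]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The extended gaussian ensemble and the exact cost of metastabilities in the Blume-Capel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The microcanonical states of the infinite-range Blume-Capel model, including its metastable and unstable branches, have been traced numerically with the extended gaussian ensemble (EGE). Here we determine how long a local dynamics needs to visit the equilibrium states. For every coupling $\Delta/J<1/2$ and every gaussian parameter $\gamma$, we obtain the relaxation time of tempering with the EGE up to polynomial factors in the number $N$ of spins. Between the canonical and microcanonical tricritical points, where ordinary tempering is exponentially slow, a finite $\gamma$ makes this time polynomial. Beyond the microcanonical tricritical point, no regular weight depending only on the energy avoids a time $e^{N\Gamma}$. We compute $\Gamma$ and show that the EGE attains it. Near that point, $\Gamma$ is set by the unstable microcanonical branch and is approached with an explicit $1/\gamma$ correction. Closer to $\Delta/J=1/2$, it is set by a crossing of caloric curves and is reached at finite $\gamma$.
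\end{abstract}

\maketitle

\section{Introduction}

Systems with long-range interactions are not additive, and their entropy need not be a concave function of the energy. When it is not, some microcanonical equilibrium states are absent from the canonical ensemble \cite{EHT}. The Blume-Capel (BC) model with infinite-range interactions is the standard example. Its two ensembles have different tricritical points, and its microcanonical solution shows negative specific heat and temperature jumps \cite{BMR}. The canonical phase diagram was established rigorously in \cite{EOT}, where the microcanonical one is treated in part numerically.

The gaussian ensemble \cite{Challa} and its extended version (EGE) \cite{Johal} add to the Boltzmann exponent a quadratic term of strength $\gamma$. They recover a microcanonical state when a parabola supports the entropy at that energy, which never happens at a temperature jump \cite{CETT}. Frigori, Rizzi and Alves solved the BC model in this ensemble \cite{FRA1,FRA2}. They found numerically that a finite $\gamma$ recovers all equilibrium states between the two tricritical points, and they drew the metastable and unstable lines beyond the microcanonical one. They also suggested that Monte Carlo methods based on the EGE should be preferable to the usual ones.

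Whether the recovered states can be reached in a reasonable time is a separate question. Gaussian tempering \cite{NMH,KKS} and multicanonical sampling \cite{BN} are used to cross first-order transitions, but barriers that the energy does not detect may survive \cite{NH}. Entropy barriers are also expected to control microcanonical lifetimes \cite{MRS,Chavanis}. The rigorous results that we know for local dynamics of the BC model concern Boltzmann weights. Glauber dynamics was studied in \cite{KOT}. Closest to our work, Ebbers, Kn\"opfel, L\"owe and Vermet \cite{EKLV} proved that ordinary tempering is fast when the canonical transition is continuous and exponentially slow when it is of first order, without finding the rate. An earlier slow-mixing result for the Potts model is given in \cite{BR}.

In this paper we answer the question for the BC model. We find the exact exponential rate for every $\gamma$, and the best rate that any regular energy weight can achieve. The threshold of polynomial sampling moves from the canonical to the microcanonical tricritical point, and it cannot be moved further. The unstable line drawn in \cite{FRA2} turns out to be the transition state that fixes the rate. All results are analytical.

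Section II defines the ensembles and the dynamics. The results are stated and proved in section III, and section IV summarizes them.

\section{Extended gaussian ensemble and the Blume-Capel model}

Let $S_i\in\{0,\pm1\}$, $M=\sum_iS_i$ and $Q=\sum_iS_i^2$. In units of the crystal field $\Delta$, the Hamiltonian is
\begin{equation}
H=Q-\frac{K}{N}M^2,\qquad K=\frac{J}{2\Delta}.
\end{equation}
We assume $K>1$ throughout, so that the ground state is ferromagnetic. With $m=M/N$ and $q=Q/N$, the energy per site is $\varepsilon=q-Km^2\in[1-K,1]$. A macrostate $(m,\varepsilon)$ is admissible if $|m|\le q\le1$. Its entropy is
\begin{equation}
s(m,\varepsilon)=-\sum_{j}p_j\ln p_j,\qquad p_\pm=\frac{q\pm m}{2},\quad p_0=1-q ,
\end{equation}
and it contains $N^{O(1)}e^{Ns}$ configurations. Here $N^{O(1)}$ is a factor between $N^{-C}$ and $N^C$, and constants may depend on all fixed parameters. We write $s_{\rm mic}(\varepsilon)=\max_ms(m,\varepsilon)$, and $s_0(\varepsilon)=s(0,\varepsilon)$ for the paramagnet.

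After the linear part of the gaussian term is absorbed in $\alpha$, the EGE and its potential per site are
\begin{equation}
P_{\gamma,\alpha}(S)=\frac{e^{-N(\alpha\varepsilon+\gamma\varepsilon^2)}}{Z_{\gamma,\alpha}},\qquad
\varphi_\gamma(\alpha)=\min_\varepsilon\,[\alpha\varepsilon+\gamma\varepsilon^2-s_{\rm mic}(\varepsilon)].
\end{equation}
Following \cite{CETT}, consider the envelope of the supporting parabolas,
\begin{equation}
\hat s_\gamma(\varepsilon)=\inf_\alpha\,[\alpha\varepsilon+\gamma\varepsilon^2-\varphi_\gamma(\alpha)]\ \ge\ s_{\rm mic}(\varepsilon),\qquad \hat s_\infty=s_{\rm mic}.
\label{hull}
\end{equation}
Thus $\hat s_\gamma-\gamma\varepsilon^2$ is the concave hull of $s_{\rm mic}-\gamma\varepsilon^2$, and $\hat s_\gamma$ is nonincreasing in $\gamma$. An energy is \emph{recovered} if equality holds in (\ref{hull}). The other energies form open intervals, which we call \emph{gaps}.

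To visit all recovered states one must vary $\alpha$. Let $\pi_\gamma$ be the average of $P_{\gamma,\alpha}$ over the ladder $\alpha=j/N$, with integer $j$ and $|\alpha|\le A\ln N$, where $A$ is a large constant. For $\gamma=0$ this is the spin distribution of simulated tempering \cite{MaPa,MP}. We also include the multicanonical limit $\pi_\infty\propto e^{-Ns_{\rm mic}}$. The weights are taken as known.

We denote by $\tau_\gamma$ the inverse spectral gap of the single-spin Metropolis chain for $\pi_\gamma$. The mixing time of its lazy version is $N^{O(1)}\tau_\gamma$ \cite{LP}. Our proofs use only that the chain is reversible and makes single-spin moves, each with probability at least $N^{-C}$. They therefore apply as well if $\alpha$ is drawn from its conditional law before each Metropolis step for $P_{\gamma,\alpha}$.

More generally, we call an ensemble $\pi(S)\propto w(H(S))$ \emph{regular} if $w>0$ and $w(E')\le N^Aw(E)$ whenever $|E-E'|\le1$, for some constant $A$. This class contains the EGE and the multicanonical ensemble, and it is closed under mixtures at fixed $A$. Some such condition is needed, since for irrational $K$ the exact energy determines both $Q$ and $|M|$.

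Finally, we define
\begin{equation}
W_\gamma(m,\varepsilon)=\hat s_\gamma(\varepsilon)-s(m,\varepsilon),\qquad
\omega_\gamma(m)=\min_\varepsilon W_\gamma(m,\varepsilon),\qquad
\Gamma_\gamma=\max_m\omega_\gamma(m),
\end{equation}
and omit the subscript when $\gamma=\infty$.

\section{Results and discussion}

\subsection{Main results}

Two special couplings arise from the functions
\begin{equation}
\kappa(b)=\frac{2+e^b}{4b},\qquad \Phi(b)=2e^{-b}+1-2b+\frac23b^2\qquad(b>0).
\end{equation}
The first has a single minimum $K_0\simeq1.0798$, at $b=\ln4K_0\simeq1.463$. The second decreases on $(0,3/2)$ and vanishes at $b_{\rm tc}\simeq1.3998$. The value $K_{\rm tc}=\kappa(b_{\rm tc})\simeq1.0813$ is the microcanonical tricritical point $\Delta/J\simeq0.462408$ of \cite{BMR}.

We show below that there is a single microcanonical transition energy $\varepsilon_t$. For $K<K_{\rm tc}$, the paramagnet coexists there with a ferromagnet of magnetization $m_t>0$, and their inverse temperatures satisfy $b_P>b_F$. We also show that for $K<K_0$ the equations
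\begin{equation}
2\cosh^2\frac h2=\frac{z(z-1)}{K+(K-1)z},\qquad \frac{z\ln2z}{1+z}=\frac h2\coth\frac h2
\label{cross}
\end{equation}
have exactly one solution with $h>0$ and $z>2K$. It gives the macrostate $m_\Lambda=\sinh h/(z+\cosh h)$, $\varepsilon_\Lambda=1/(1+z)$. This is the point where the caloric curve of the ordered stationary states crosses that of the paramagnet.

\begin{theorem}
For $K>1$ and $0\le\gamma\le\infty$,
\begin{equation}
\tau_\gamma=N^{O(1)}e^{N\Gamma_\gamma}.
\label{main}
\end{equation}
Moreover, $\Gamma_\gamma=0$ if and only if $K\ge K_{\rm tc}$ and every energy is recovered. In particular, $\tau_\infty$ is polynomial exactly when $K\ge K_{\rm tc}$. For $K>K_{\rm tc}$, so is $\tau_\gamma$ for all sufficiently large finite $\gamma$.
\end{theorem}

\begin{theorem}
Let $1<K<K_{\rm tc}$. Then $\Gamma>0$, and it is attained at a unique transition state $(m_*,\varepsilon_*)$ with $m_*>0$. There are two cases.

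(a) If $K\ge K_0$, or if $K<K_0$ and $\varepsilon_\Lambda<\varepsilon_t$, then $\varepsilon_*=\varepsilon_t$ and $m_*$ is the unique local minimum of $s(m,\varepsilon_t)$ in $(0,m_t)$. Here $\Gamma=s_0(\varepsilon_t)-s(m_*,\varepsilon_t)$.

(b) Otherwise $(m_*,\varepsilon_*)=(m_\Lambda,\varepsilon_\Lambda)$ and, with $z$ and $h$ from (\ref{cross}),
\begin{equation}
\Gamma=\frac{h\sinh h}{2(z+\cosh h)}-\ln\frac{z+\cosh h}{1+z}.
\label{Gb}
\end{equation}

Consider any stationary process whose one-time law is a regular ensemble, and in which $|M|$ changes by a bounded amount per step. The probability that $|m|$ crosses $m_*$ within $n$ steps is at most $nN^Ce^{-N\Gamma}$. Suppose in addition that the process is a reversible Markov chain, and that energy windows of bounded width around some fixed $\varepsilon_1<\varepsilon_t$ and $\varepsilon_2>\varepsilon_t$ each have probability at least $N^{-A}$. Then its relaxation time is at least $N^{-C}e^{N\Gamma}$.
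\end{theorem}

\begin{theorem}
In case (a), $\Gamma_\gamma>\Gamma$ for every finite $\gamma$. The inverse temperature $b_*$ of the transition state lies in $(b_F,b_P)$, and
\begin{equation}
\Gamma_\gamma=\Gamma+\frac{(b_P-b_*)(b_*-b_F)}{4\gamma}+O(\gamma^{-2}).
\label{corr}
\end{equation}
In case (b) with $\varepsilon_\Lambda>\varepsilon_t$, one has $\Gamma_\gamma=\Gamma$ for all sufficiently large finite $\gamma$. For $1<K\le1.01$ this case holds, and $\Gamma_\gamma=\Gamma$ for all $\gamma\ge0$.
\end{theorem}

The couplings $\Delta/J=0.4622$, $0.4623$ and $0.462407$ of \cite{FRA2} lie between the tricritical points. There $s_{\rm mic}$ is not concave, so $\Gamma_0>0$, and Theorem 1 gives an exponential gain of the EGE over ordinary tempering. The couplings $0.4625$ and $0.4627$ of figure 5 in \cite{FRA2} belong to case (a).

The crossing bound in Theorem 2 requires neither reversibility nor the Markov property, and it allows global spin reversals. It covers replica exchange, because a configuration followed through the exchanges is distributed according to a mixture of the ensembles in the ladder.

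The proofs rest on one observation: at fixed $m$, the function $W_\gamma$ has a single minimum, for every $\gamma$. To obtain it we first need global control of the microcanonical solution.

\subsection{The entropy at fixed energy}

We take $m\ge0$ and use the variables
\begin{equation}
c=K\varepsilon,\quad y=Km,\quad v=y^2,\quad x=c+v,\quad k=K-x,\quad D=x^2-v=x^2-x+c .
\end{equation}
The interior of the admissible region is given by $x,k,D>0$. The derivatives of the entropy are
\begin{equation}
\partial_\varepsilon s=b=\ln\frac{2k}{\sqrt D},\qquad \partial_ms=2yf,\qquad f=b-\frac{h}{2y},\qquad h={\rm artanh}\frac yx .
\end{equation}
Ordered stationary states are the zeros of $f$. The paramagnet has inverse temperature $b_0(\varepsilon)=\ln[2(1-\varepsilon)/\varepsilon]$. One also finds $p_\pm=p_0e^{-b\pm h}$, $\partial_\varepsilon b<0$, and
\begin{equation}
\partial_vb=\partial_cf=\frac{K-2c-(2K-1)x}{2kD}.
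\label{bv}
\end{equation}

For $0\le\varepsilon\le1/(2K+1)$ define $\lambda(\varepsilon)\ge0$ by
\begin{equation}
K^2\lambda^2=\frac{(1-\varepsilon)[1-(2K+1)\varepsilon]}{1-2\varepsilon}.
\end{equation}
Logarithmic differentiation shows that $\lambda$ decreases strictly from $1/K$ to $0$. We call its graph $\Lambda$. For larger $\varepsilon$ we set $\lambda=0$, and for $\varepsilon<0$ we let $\lambda$ be the smallest positive admissible $m$.

\begin{lemma}
For $0<\varepsilon<1$ and admissible $m>0$, the difference $b-b_0$ has the sign of $\lambda(\varepsilon)-m$. For $1-K<\varepsilon<1$, every point with $m>\lambda(\varepsilon)$ and $k>0$ is interior, and $\partial_vb<0$ there.
\end{lemma}

\emph{Proof.} For $0<\varepsilon<1$, the sign of $b-b_0$ is that of
\[
k^2c^2-(K-c)^2D=K^2v\,\{(1-\varepsilon)[1-(2K+1)\varepsilon]-(1-2\varepsilon)v\}.
\]
For $\varepsilon<1/(2K+1)$ this gives the first claim, and also $D>0$ for $m\ge\lambda$. The numerator in (\ref{bv}) equals $K[1-(2K+1)\varepsilon]-(2K-1)v$. It is negative for $m\ge\lambda$, since $2K-1>K$ and $1-\varepsilon>1-2\varepsilon$.

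For $\varepsilon\ge1/(2K+1)$ we have $c>1/4$, so $D>0$. The numerator is then negative for all $v>0$, which gives both claims.

For $\varepsilon\le0$, a positive $m$ is admissible when $k\ge0$ and $y\ge(1+\sqrt{1-4c})/2$, so that $x\ge y\ge1$. Since $c\ge x-x^2$, the numerator is at most $k(1-2x)<0$. \hfill$\diamond$

In the next lemma, primes denote derivatives in $v$ at fixed $c$. As in the canonical analysis of \cite{EOT}, the argument goes through a third derivative in the order parameter.

\begin{lemma}
(i) If $c>1/4$, then $f'$ has at most one zero in $v>0$, where it passes from positive to negative. If $f'(0)\le0$, then $f'<0$ for all $v>0$.

(ii) If $c\le1/4$, then $f'<0$ for $m>\lambda(\varepsilon)$.
\end{lemma}

\emph{Proof.} Put $a=c-1/4$ and $u=x-1/2$, so that $D=u^2+a$. Differentiating $yf$ in $y$, with $\partial_yh=(c-v)/D$, gives
\begin{equation}
f+2vf'=b-2-\frac{2v}{k}+\frac{2ax}{D}.
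\label{f1}
\end{equation}
One more derivative gives $R\equiv3f'+2vf''=G-P$, where
\begin{equation}
G=\frac{\nu}{D^2},\qquad \nu=2a^2-3au-2au^2-u^3,\qquad P=\frac3k+\frac{2v}{k^2}.
\label{R}
\end{equation}

(i) We claim that $R'<0$ at every zero of $R$ with $v\ge0$. At such a zero $G=P>0$, and $P'=5/k^2+4v/k^3>0$. If $u\ge0$, then $\nu$ is decreasing and $D$ is nondecreasing, so $G'<0$ and the claim holds.

Now let $u=-\theta<0$. Then $v=1/4-a-\theta\ge0$ and $k>\theta+1/2$, so $P<(2+\theta-2a)/(\theta+1/2)^2$. Expanding both sides verifies the identity
\[
\nu\,(\theta+\tfrac12)^2-(2+\theta-2a)D^2=(\theta-2a)\left[\theta^2v+a\left(\tfrac34-a-\theta-2\theta^2\right)\right].
\]
The left side is negative because $G=P$, and the square bracket is positive. Hence $\theta<2a$. Together with $a+\theta\le1/4$, this gives $\theta<1/6$ and $\theta^2<a/3$. It follows that $D<4a/3$, that $\nu>11a\theta/3$, and that
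\[
D^3G'=\theta^4-4a\theta^3+6a\theta^2+12a^2\theta-3a^2<6a\theta^2-a^2<3a\theta^2 .
\]
Thus $G'<(36/121)G^2$. On the other hand $r=v/k<1/2$, so
\[
\frac{P'}{P^2}=\frac{5+4r}{(3+2r)^2}>\frac5{16}>\frac{36}{121}.
\]
The claim follows. So $R$ has at most one zero, where it passes from positive to negative. Part (i) now follows from $(v^{3/2}f')'=v^{1/2}R/2$ and $R(0)=3f'(0)$.

(ii) Here $v>3/8$. Indeed $y\ge1$ for $\varepsilon\le0$, while $K^2\lambda^2=(1-\varepsilon)/2$ at $\varepsilon=1/(4K)$ and $\lambda$ decreases. Define $h_0$ by $y\coth h_0=v+1/4$. Then $h\ge h_0$, and
\[
h_0=\ln\frac{2y+1}{2y-1}<\ln(5+2\sqrt6)<\sqrt6<4y .
\]
We have $xy/D=\sinh h\cosh h$ and $-a=y(\coth h_0-\coth h)$. Equation (\ref{f1}) therefore gives
\[
4vyf'<h-4y-4y\sinh(h-h_0)\frac{\cosh h}{\sinh h_0}\le h_0-4y<0 .
\]
\hfill$\diamond$

\begin{lemma}
If $K\ge K_0$, then $f>0$ on $\Lambda$ for $m>0$. If $K<K_0$, then $f$ vanishes on $\Lambda$ at exactly one $m>0$, where it passes from negative to positive as $m$ increases. This point solves (\ref{cross}), with $z<6$.
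\end{lemma}

\emph{Proof.} Parametrize $\Lambda$ by $z=(1-\varepsilon)/\varepsilon\ge2K$, which increases with $m$. Since $b=b_0=\ln2z$, we have $q=\cosh h/(z+\cosh h)$ and $m=\sinh h/(z+\cosh h)$. The relation $q-\varepsilon=Km^2$ becomes the first equation in (\ref{cross}). With $\xi=h/2$, it gives $y=z\tanh\xi/(1+z)$. Therefore $f$ has the sign of $B-Y$, where
\[
B=\frac{z\ln2z}{1+z},\qquad Y=\xi\coth\xi .
\]
Put $\delta=Y-1$ and $\rho=\delta/\sinh^2\xi<1$. Using $K>1$ in the last step,
\[
\frac{dB}{d\ln z}=1+\frac{B-1}{1+z},\qquad
\frac{dY}{d\ln z}=\frac{1-\rho}{2}\,\frac{d\ln\cosh^2\xi}{d\ln z}\le\frac{1-\rho}{2}\,\frac{2z-1}{z-1}.
\]
Hence $B-Y$ has a positive derivative at each of its zeros, provided that
\begin{equation}
\frac{2(z-1)}{z+1}\,\delta+(2z-1)\rho>1 .
\label{need}
\end{equation}

Let $\chi=\cosh\xi$. Comparison of Taylor coefficients gives $3\sinh\xi\le\xi(2+\chi)$, whence
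\[
\delta\ge\frac{2(\chi-1)}{\chi+2},\qquad \rho\ge\frac{2}{(\chi+1)(\chi+2)} .
\]
Also $z>2$, and $z(z-1)>2\chi^2$ implies $2z-1>\sqrt{1+8\chi^2}\ge(1+8\chi)/3$. The left side of (\ref{need}) thus exceeds
\[
\frac{4(\chi-1)}{3(\chi+2)}+\frac{2(1+8\chi)}{3(\chi+1)(\chi+2)}=1+\frac{(\chi-1)(\chi+8)}{3(\chi+1)(\chi+2)}\ge1 .
\]
This includes the endpoint $\xi=0$, $z=2K$, where $B-Y$ has the sign of $K-K_0$. Finally, for $K<K_0$ and $z=6$ we have $\chi^2<15$, so $Y<2.11<B$. The lemma follows. \hfill$\diamond$

For $0\le m<1/K$, let $\Omega(m)=\min_\varepsilon[s_0(\varepsilon)-s(m,\varepsilon)]$. By Lemma 1 the minimum lies on $\Lambda$, and there $d\Omega/dm=-2yf$. By Lemma 3, $\Omega$ starts from zero and either decreases throughout, or rises until $m_\Lambda$ and then decreases.

\subsection{Microcanonical equilibrium states}

The next lemma confirms the phase diagram found in \cite{BMR}, in the form that we need.

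\begin{lemma}
There is $\varepsilon_t\in(0,1)$ such that the only maximizer of $s(\cdot,\varepsilon)$ is $m=0$ for $\varepsilon>\varepsilon_t$. For $1-K<\varepsilon<\varepsilon_t$ the only maximizers are $\pm\mu(\varepsilon)$, with $\mu>\lambda$. The function $\mu$ is smooth and decreases strictly from $1$ to a limit $m_t$. One has $m_t>0$ exactly when $K<K_{\rm tc}$, and then $m_t>\lambda(\varepsilon_t)$ and $b_F<b_P$.
\end{lemma}

\emph{Proof.} Let $m>0$ be a maximizer at an energy $1-K<\varepsilon<1$. Suppose that $\varepsilon>0$ and $m\le\lambda(\varepsilon)$. Then $\Omega(m)\le s_0(\varepsilon)-s(m,\varepsilon)\le0$, so $\Omega$ has a negative slope from $m$ onwards. If $m<\lambda(\varepsilon)$, then
\[
s_0(\varepsilon)-s(\lambda(\varepsilon),\varepsilon)=\Omega(\lambda(\varepsilon))<\Omega(m)\le s_0(\varepsilon)-s(m,\varepsilon),
\]
which is a contradiction. If $m=\lambda(\varepsilon)$, then $f>0$ there, again a contradiction. Furthermore, $f\to-\infty$ as $k\to0$, and for $\varepsilon\le0$ we have $f\to+\infty$ as $m\downarrow\lambda$.

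Thus every ordered maximizer is an interior point with $m>\lambda$. By Lemma 2 it is unique and has $f'<0$. It therefore continues to a smooth branch, with $dv/dc=-\partial_vb/f'<0$ by (\ref{bv}). Since all maximizers are interior, $s_{\rm mic}$ is continuous.

For $\varepsilon>0$, the derivative of $s-s_0$ along this branch is $b-b_0<0$. So $s_{\rm mic}-s_0$ decreases wherever it is positive, and it is positive just below any energy with an ordered maximizer. It is positive at $\varepsilon=0$ and vanishes at $\varepsilon=2/3$. This proves the statements about $\varepsilon_t$ and $\mu$. If $m_t>0$, it is itself an ordered maximizer, so $m_t>\lambda(\varepsilon_t)$ and $b_F<b_P$.

It remains to decide when $m_t=0$. At $m=0$ we have $f=b_0-1/(2c)$, which for $b_0>0$ has the sign of $K-\kappa(b_0)$. Where it vanishes, (\ref{R}) gives $f'(0)=-2b_0\Phi(b_0)$.

If $K\ge K_{\rm tc}$, the smaller root of $\kappa(b_0)=K$ is at most $b_{\rm tc}$. At the corresponding energy $c>1/4$, and Lemma 2(i) shows that $m=0$ is the only maximizer. Just below that energy $f(0)>0$. So this energy is $\varepsilon_t$, and $m_t=0$.

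Conversely, if $m_t=0$, then $f(0)=0$ at $\varepsilon_t$ and $f(0)\le0$ above it. Hence $b_0(\varepsilon_t)$ is the smaller root of $\kappa(b_0)=K$. Maximality requires $f'(0)\le0$, which means $K\ge K_{\rm tc}$. \hfill$\diamond$

We also need the behavior at the ends of the energy range. On the ordered branch, $f=0$ reads $(2y-1)b=\ln[(x+y)/2k]$. So $b\to+\infty$ and $b=O(\ln p_0^{-1})$ at the ground state. Near it $p_-\le p_0$, hence $1-m\le3p_0$ and $\varepsilon-1+K\le6Kp_0$. With the explicit form of $b_0$, this gives
\begin{equation}
-C\ln\frac{2K}{1-\varepsilon}\le\frac{ds_{\rm mic}}{d\varepsilon}\le C\ln\frac{2K}{\varepsilon-1+K}.
\label{logs}
\end{equation}

The second differential of $s(m,\varepsilon)$ is $-\sum_j(dp_j)^2/p_j+2Kb\,(dm)^2$. By the Cauchy-Schwarz inequality, it is negative definite whenever
\begin{equation}
2Kb\,(q-m^2)<1 .
\label{stable}
\end{equation}
This holds near the ground state, where $q-m^2\le6p_0$, so $s_{\rm mic}$ is concave there. For $K\ne K_{\rm tc}$ we have $f'<0$ at $(m_t,\varepsilon_t)$, so the ordered branch is smooth in the variable $v$ up to $\varepsilon_t$. Consequently, \emph{for $K\neq K_{\rm tc}$ the second derivative of $s_{\rm mic}$ is bounded above on each side of $\varepsilon_t$.}

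\subsection{The barrier}

Let $\gamma$ be finite. The slope of $s_{\rm mic}$ is infinite at $1-K$ and at $1$, and its only possible corner is convex. So the endpoints of any gap are interior energies at which $s_{\rm mic}$ is differentiable, and $\hat s_\gamma$ has the same slope there. Across a gap, the slope of $\hat s_\gamma$ is nondecreasing. It follows that $\hat s_\gamma$ also obeys (\ref{logs}). For every $\gamma\le\infty$, therefore, $W_\gamma$ changes by $O(\ln N/N)$ when the $p_j$ change by $O(1/N)$.

\begin{lemma}
For $0\le\gamma\le\infty$ and $0<m<1$, the function $W_\gamma(m,\cdot)$ first decreases strictly and then increases strictly.
\end{lemma}

\emph{Proof.} Let $\bar m(\varepsilon)$ be $\mu(\varepsilon)$ for $\varepsilon<\varepsilon_t$ and $\lambda(\varepsilon)$ for $\varepsilon\ge\varepsilon_t$. By Lemma 4, $\bar m$ is nonincreasing, and it is strictly decreasing where it is positive. Wherever $s_{\rm mic}$ is differentiable,
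\begin{equation}
{\rm sign}\left[\frac{ds_{\rm mic}}{d\varepsilon}-b(m,\varepsilon)\right]={\rm sign}\,[m-\bar m(\varepsilon)].
\label{sign}
\end{equation}
For $\varepsilon\ge\varepsilon_t$ this is Lemma 1. For $\varepsilon<\varepsilon_t$, the function $b$ decreases in $m$ beyond $\lambda$ and equals $ds_{\rm mic}/d\varepsilon$ at $\mu$, while for $m\le\lambda$ one has $b\ge b_0>b(\mu,\varepsilon)$. This proves (\ref{sign}), and with it the case $\gamma=\infty$.

For finite $\gamma$, the derivative $\partial_\varepsilon W_\gamma$ is continuous. It obeys (\ref{sign}) at recovered energies, and it increases strictly across each gap because $\partial_\varepsilon b<0$. So once it is nonnegative, it is positive at every larger energy. \hfill$\diamond$

Now take $\gamma=\infty$. For $m\ge m_t$ the minimum of $W(m,\cdot)$ is an equilibrium state, so $\omega(m)=0$. Hence $\Gamma=0$ for $K\ge K_{\rm tc}$. For $K<K_{\rm tc}$, equation (\ref{sign}) gives
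\begin{equation}
\omega(m)=\begin{cases}\Omega(m),&0\le m\le\lambda(\varepsilon_t),\\
s_0(\varepsilon_t)-s(m,\varepsilon_t),&\lambda(\varepsilon_t)\le m\le m_t .\end{cases}
\end{equation}
On both pieces $d\omega/dm=-2yf$. Moreover $\omega\ge0$, $\omega(0)=\omega(m_t)=0$, and $f(m_t,\varepsilon_t)=0$. If $f\ge0$ at the junction $m=\lambda(\varepsilon_t)$, Lemma 2 shows that $f>0$ inside the second piece.

In case (b) we have $m_\Lambda\le\lambda(\varepsilon_t)$. By Lemma 3 and the last remark, $\omega$ rises until $m_\Lambda$ and then falls. To obtain (\ref{Gb}), insert $h=2Kbm$ in
\[
s=\ln\frac{z+\cosh h}{z}+bq-hm,\qquad s_0=\ln\frac{1+z}{z}+b\varepsilon .
\]

In case (a) we claim that $f<0$ at the junction. If $\lambda(\varepsilon_t)=0$, the alternative would make $\omega$ negative. If $\lambda(\varepsilon_t)>0$, then $K<K_0$ because $\Omega=\omega\ge0$ on the first piece, and $\lambda(\varepsilon_t)<m_\Lambda$. So $f<0$ on that whole piece. Since $f(m_t,\varepsilon_t)=0$, Lemma 2 now forces $K\varepsilon_t>1/4$. It also gives exactly one zero $m_*$ of $f(\cdot,\varepsilon_t)$ in $(0,m_t)$, with $m_*>\lambda(\varepsilon_t)$ and $f'>0$. Thus $m_*$ is the unique maximum of $\omega$ and is nondegenerate. Lemma 1 gives $b_F<b_*<b_P$. This proves the first part of Theorem 2.

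\subsection{Relaxation times}

We first check that
\begin{equation}
\pi_\gamma(S)=N^{O(1)}e^{-N\hat s_\gamma(\varepsilon)}.
\label{weight}
\end{equation}
There are $O(N^2)$ macrostates, and every admissible point is within $O(1/N)$ of one of them. This proves (\ref{weight}) for $\gamma=\infty$. It also gives $Z_{\gamma,\alpha}=N^{O(1)}e^{-N\varphi_\gamma(\alpha)}$ uniformly on the ladder.

By (\ref{logs}), the infimum in (\ref{hull}) is attained at some $|\alpha|\le A\ln N$ unless $\varepsilon$ is within $1/N$ of an end of its range. For such an $\varepsilon$, the value of $\alpha$ at distance $1/N$ from the end makes an error $O(\ln N/N)$. The bracket in (\ref{hull}) is Lipschitz in $\alpha$, so rounding to the ladder costs $O(1/N)$. This proves (\ref{weight}). A macrostate $X$ therefore has probability $\pi_\gamma(X)=N^{O(1)}e^{-NW_\gamma(X)}$.

Write $S\sim S'$ for configurations that differ at one site. Their weights agree up to $N^{O(1)}$, so
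\begin{equation}
\tau_\gamma=N^{O(1)}\sup_F\frac{{\rm Var}\,F}{{\cal E}(F)},\qquad
{\cal E}(F)=\sum_{S\sim S'}\pi_\gamma(S)\,[F(S)-F(S')]^2 .
\end{equation}

\emph{Upper bound.} We use a path argument of the type introduced by Holley and Stroock \cite{HS}. For each $M$, let $X_M$ minimize $W_\gamma$ among the macrostates with magnetization $M$. Then $W_\gamma(X_M)\le\Gamma_\gamma+O(\ln N/N)$.

Any macrostate $X$ can be taken to the corresponding $X_M$ by changing $Q$ in steps of two, each made of two single-spin moves. By Lemma 5, which extends in weak form to $m=0$ by continuity, $W_\gamma$ stays below $W_\gamma(X)+O(\ln N/N)$ on the way. From $X_M$, one move raises $M$ by one, and the same descent leads to $X_{M+1}$. After erasing loops, any two macrostates $X,X'$ are thus joined by a path of length $O(N^2)$ on which
\[
W_\gamma\le\max\{W_\gamma(X),W_\gamma(X'),\Gamma_\gamma\}+O(\ln N/N).
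\]
Since $W_\gamma\ge0$, every $X''$ on this path satisfies $\pi_\gamma(X)\pi_\gamma(X')\le N^Ce^{N\Gamma_\gamma}\pi_\gamma(X'')$.

Let $\bar F$ be the average of $F$ over permutations of the sites, which is a function of the macrostate. The Cauchy-Schwarz inequality along the paths gives
\[
{\rm Var}\,\bar F=\frac12\sum_{X,X'}\pi_\gamma(X)\pi_\gamma(X')[\bar F(X)-\bar F(X')]^2\le N^Ce^{N\Gamma_\gamma}{\cal E}(\bar F).
\]
By convexity and permutation invariance, ${\cal E}(\bar F)\le{\cal E}(F)$.

The remainder ${\rm Var}\,F-{\rm Var}\,\bar F$ is the mean variance within a macrostate. The random transposition walk on permutations of $N$ sites has spectral gap $2/N$ \cite{DS}, and its projection onto the configurations of a macrostate has at least this gap. A transposition consists of at most two single-spin moves, through a configuration of comparable weight. The remainder is therefore at most $N^C{\cal E}(F)$, which proves the upper bound in (\ref{main}).

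\emph{Lower bound.} Only the case $\Gamma_\gamma>0$ needs proof. Let $F$ be the indicator of $|m|>m_\gamma$, where $m_\gamma>0$ maximizes $\omega_\gamma$. The function $W_\gamma$ vanishes at the ground state and at $(0,2/3)$, so ${\rm Var}\,F\ge N^{-C}$. Only macrostates with $|m|=m_\gamma+O(1/N)$ contribute to ${\cal E}(F)$, so ${\cal E}(F)\le N^Ce^{-N\Gamma_\gamma}$. This completes the proof of (\ref{main}).

\emph{Arbitrary regular ensembles.} Given a macrostate $X$ of energy $\varepsilon$, choose a macrostate $X'$ within $O(1/N)$ of an equilibrium state at that energy. Their total energies differ by $O(1)$, so regularity gives
\begin{equation}
\pi(X)\le\frac{\pi(X)}{\pi(X')}\le N^Ce^{-NW(X)} ,
\end{equation}
whatever the weight $w$. The set $|m|=m_*+O(1/N)$ then has probability at most $N^Ce^{-N\Gamma}$. Every crossing visits this set, and a union bound over the steps gives the crossing estimate of Theorem 2.

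Finally, all configurations in a window of bounded width around $\varepsilon_i$ have comparable weights, and there are at most $N^Ce^{Ns_{\rm mic}(\varepsilon_i)}$ of them. If the window has probability at least $N^{-A}$, a macrostate nearest to equilibrium at $\varepsilon_i$ has probability at least $N^{-C}$. Since $0<m_*<\mu(\varepsilon_1)$, both sides of $|m|=m_*$ have probability at least $N^{-C}$. The indicator of one side gives the bound on the relaxation time, and Theorem 2 is proved.

\subsection{Dependence on the gaussian parameter}

By Lemma 5, $\omega_\gamma(m)\ge\omega(m)$, with equality exactly when the energy that minimizes $W(m,\cdot)$ is recovered.

Let $K\ge K_{\rm tc}$. If there is no gap, then $\Gamma_\gamma=\Gamma=0$. If there is one, it contains some $\varepsilon<\varepsilon_t$, because $s_0$ is strictly concave. Then $\omega_\gamma(\mu(\varepsilon))>0$. For $K>K_{\rm tc}$ the function $s_{\rm mic}$ is continuously differentiable and its second derivative is bounded above, so there is no gap for large $\gamma$. As $\Gamma_\gamma\ge\Gamma>0$ for $K<K_{\rm tc}$, Theorem 1 is proved.

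Now let $K<K_{\rm tc}$. For large $\gamma$, the function $s_{\rm mic}-\gamma\varepsilon^2$ is strictly concave on each side of $\varepsilon_t$. There is then a single gap $(\varepsilon_-,\varepsilon_+)$, and it contains $\varepsilon_t$. The slope of $s_{\rm mic}$ increases across it by $2\gamma(\varepsilon_+-\varepsilon_-)$, and this increase is at most $b_P-b_F+C(\varepsilon_+-\varepsilon_-)$. So its width is $O(1/\gamma)$. With $\eta=\varepsilon-\varepsilon_t$, the two tangency conditions give $\eta_\pm=\pm(b_P-b_F)/4\gamma+O(\gamma^{-2})$ and, in the gap,
\begin{equation}
\hat s_\gamma=s_0(\varepsilon_t)+\frac{(b_P-b_F)^2}{16\gamma}+\frac{b_P+b_F}{2}\,\eta+\gamma\eta^2+O(\gamma^{-2}).
\label{par}
\end{equation}
In particular $\omega_\gamma-\omega=O(1/\gamma)$ uniformly in $m$.

In case (a), the energy $\varepsilon_*=\varepsilon_t$ is not recovered for any finite $\gamma$, so $\Gamma_\gamma>\Gamma$. For $m$ near $m_*$, equation (\ref{sign}) places the minimum of $W_\gamma(m,\cdot)$ in the gap. Subtracting $s(m,\varepsilon)=s(m,\varepsilon_t)+b\eta+O(\eta^2)$ from (\ref{par}) and minimizing in $\eta$, we get
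\[
\omega_\gamma(m)=\omega(m)+\frac{(b_P-b)(b-b_F)}{4\gamma}+O(\gamma^{-2}),\qquad b=b(m,\varepsilon_t).
\]
The maximum of $\omega$ is unique and nondegenerate, so (\ref{corr}) follows.

In case (b) with $\varepsilon_\Lambda>\varepsilon_t$, the functions $\omega_\gamma$ and $\omega$ differ only for $\lambda(\varepsilon_+)<m<\mu(\varepsilon_-)$. There $\omega_\gamma\le\omega(\lambda(\varepsilon_t))+o(1)<\Gamma$ as $\gamma\to\infty$. Hence $\Gamma_\gamma=\Gamma$ for large $\gamma$.

Lastly, let $K\le1.01$, and consider the canonical potential $\psi_b(m)=\min_\varepsilon[b\varepsilon-s(m,\varepsilon)]$. For $b\le0$ it has a unique minimum, by convexity. For $b>0$, its stationary points with $m>0$ correspond to the roots $h>0$ of
\[
2Kb\,\frac{\sinh h}{h}-\cosh h-\frac{e^b}{2}=0 .
\]
The Taylor coefficients in $h$ change sign at most twice, so there are at most two roots (compare \cite{EOT}). Thus $\psi_b$ has at most one local minimum with $m>0$. It follows that every gap of $\hat s_0$ joins an ordered state to a paramagnet, so there is only one gap $(\varepsilon_-,\varepsilon_+)$.

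At $(m_\Lambda,\varepsilon_\Lambda)$ we have $b<\ln12$ by Lemma 3, and $2b\varepsilon=1/\kappa(b)$. Therefore
\[
2Kb\,(q-m^2)=2b\,[(K-1)q+\varepsilon]<0.05+1/K_0<1 .
\]
By (\ref{stable}), $m_\Lambda$ is the ordered local minimum of $\psi_b$ at this $b$. It lies above $\psi_b(0)$ by $\Omega(m_\Lambda)>0$, so the paramagnet is the only global minimum. Hence $\varepsilon_\Lambda\ge\varepsilon_+>\varepsilon_t$, and we are in case (b).

Let $\beta$ be the slope of $\hat s_0$ in the gap. We have $\omega_0=\omega$ except for $\lambda(\varepsilon_+)<m<\mu(\varepsilon_-)$, where $\omega_0=\psi_\beta-\psi_\beta(0)$. The function $\psi_\beta$ has minima at $0$ and $\mu(\varepsilon_-)$, with one stationary point between them. At $\lambda(\varepsilon_+)\ge m_\Lambda$ its slope equals $d\Omega/dm\le0$. So $\omega_0$ decreases on the exceptional interval, and $\Gamma_0=\Gamma$. Since $\Gamma\le\Gamma_\gamma\le\Gamma_0$, Theorem 3 is proved.

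\section{Conclusions}

The EGE gives more than a static description of the microcanonical states of the BC model. Between the two tricritical points, a finite $\gamma$ turns an exponential sampling time into a polynomial one. Beyond the microcanonical tricritical point, the temperature jump brings a barrier in the magnetization that no regular energy weight removes. Tempering with the EGE attains the smallest possible rate $\Gamma$, either at finite $\gamma$ or in the limit $\gamma\to\infty$.

Near the tricritical point, the best path crosses the unstable microcanonical line at the transition energy. Equation (\ref{corr}) then expresses the price of a finite $\gamma$ through the three temperatures of the multivalued caloric curve. Near $\Delta/J=1/2$, the best path passes at a higher energy, and the gaussian term brings no exponential gain.

We have not determined the polynomial prefactors in (\ref{main}). Theorem 2 decides between cases (a) and (b) at each coupling, but we have not shown that a single value of $K$ separates them.

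\begin{thebibliography}{99}
\bibitem{EHT} R. S. Ellis, K. Haven and B. Turkington, J. Stat. Phys. {\bf 101}, 999 (2000).
\bibitem{BMR} J. Barr\'e, D. Mukamel and S. Ruffo, Phys. Rev. Lett. {\bf 87}, 030601 (2001).
\bibitem{EOT} R. S. Ellis, P. T. Otto and H. Touchette, Ann. Appl. Probab. {\bf 15}, 2203 (2005).
\bibitem{Challa} M. S. S. Challa and J. H. Hetherington, Phys. Rev. Lett. {\bf 60}, 77 (1988).
\bibitem{Johal} R. S. Johal, A. Planes and E. Vives, Phys. Rev. E {\bf 68}, 056113 (2003).
\bibitem{CETT} M. Costeniuc, R. S. Ellis, H. Touchette and B. Turkington, J. Stat. Phys. {\bf 119}, 1283 (2005); Phys. Rev. E {\bf 73}, 026105 (2006).
\bibitem{FRA1} R. B. Frigori, L. G. Rizzi and N. A. Alves, Eur. Phys. J. B {\bf 75}, 311 (2010), arXiv:0910.0500.
\bibitem{FRA2} R. B. Frigori, L. G. Rizzi and N. A. Alves, arXiv:1006.0708.
\bibitem{NMH} T. Neuhaus, M. P. Magiera and U. H. E. Hansmann, Phys. Rev. E {\bf 76}, 045701(R) (2007).
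\bibitem{KKS} J. Kim, T. Keyes and J. E. Straub, J. Chem. Phys. {\bf 132}, 224107 (2010).
\bibitem{BN} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. {\bf 68}, 9 (1992).
\bibitem{NH} T. Neuhaus and J. S. Hager, J. Stat. Phys. {\bf 113}, 47 (2003).
\bibitem{MRS} D. Mukamel, S. Ruffo and N. Schreiber, Phys. Rev. Lett. {\bf 95}, 240604 (2005).
\bibitem{Chavanis} P. H. Chavanis, Astron. Astrophys. {\bf 432}, 117 (2005).
\bibitem{KOT} Y. Kovchegov, P. T. Otto and M. Titus, J. Stat. Phys. {\bf 144}, 1009 (2011), arXiv:1102.3406.
\bibitem{EKLV} M. Ebbers, H. Kn\"opfel, M. L\"owe and F. Vermet, Random Struct. Algorithms {\bf 45}, 38 (2014), arXiv:1206.4162.
\bibitem{BR} N. Bhatnagar and D. Randall, arXiv:1508.04521.
\bibitem{MaPa} E. Marinari and G. Parisi, Europhys. Lett. {\bf 19}, 451 (1992).
\bibitem{MP} N. Madras and M. Piccioni, Ann. Appl. Probab. {\bf 9}, 1202 (1999).
\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed. (AMS, Providence, 2017), chapter 12.
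\bibitem{HS} R. Holley and D. Stroock, Commun. Math. Phys. {\bf 115}, 553 (1988).
\bibitem{DS} P. Diaconis and M. Shahshahani, Z. Wahrsch. Verw. Gebiete {\bf 57}, 159 (1981).
\end{thebibliography}

\end{document}
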